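# The Choudhury–Khare theorem on tree distance matrices by row reduction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Choudhury and Khare introduced a distance matrix for trees with additive and multiplicative weights in a commutative ring. It unifies the weighted, directed and $q$-versions of the Graham–Pollak matrix. Their main theorem evaluates the minors whose rows and columns are indexed by two intersecting subtrees. We prove the whole theorem in about a page, from one row identity and one triangular determinant, without division. We also give a short direct proof of their formula for the inverse.

## 1. Introduction

### The theorem

Let $R$ be a commutative ring with $1$ and let $T=(V,E)$ be a finite tree. Each edge $e=uv$ carries a weight $a_e=a_{uv}=a_{vu}\in R$ and two weights $m_{uv},m_{vu}\in R$. We write the latter as $m_e,m'_e$ when their order is irrelevant. If $u_0,u_1,\dots,u_\ell$ is the path from $u=u_0$ to $v=u_\ell$, put

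$$
d_{uv}=\sum_{h=0}^{\ell-1} m_{u_0u_1}\cdots m_{u_{h-1}u_h}\;a_{u_hu_{h+1}}(m_{u_hu_{h+1}}-1). \tag{1}
$$

Thus $d_{vv}=0$, and $d_{uv}=a_{uv}(m_{uv}-1)$ for adjacent $u,v$. Let

$$D=(d_{uv}),\qquad X=(d_{uv}+x),$$

where $x\in R$. To make $x$ an indeterminate, replace $R$ by $R[x]$.

A *subtree* is a nonempty set $S\subseteq V$ that induces a connected graph, and $E(S)$ is its edge set. A nonempty intersection of subtrees is a subtree. Put

$$
k_e=a_e(1-m_em'_e),\qquad \kappa(S)=\prod_{e\in E(S)}k_e .
$$

We write $X[A,B]$ for the submatrix with rows $A$ and columns $B$. The list $(i,S)$ is $i$ followed by $S$, and $(S,j)$ is $S$ followed by $j$. The set $S$ is always listed in the same order in the rows and the columns, so the choice of that order does not affect the determinant.

**Theorem 1** (Choudhury–Khare [4, Theorem A]). *Let $A,B$ be subtrees with $|A|=|B|$ and $S=A\cap B\neq\emptyset$.*

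*(i) If $A=B=S$, then*

$$
\det X[S,S]=x\,\kappa(S)-\sum_{e\in E(S)}a_e(a_e-x)(m_e-1)(m'_e-1)\prod_{f\in E(S)\setminus\{e\}}k_f .
$$

*(ii) If $B\setminus A=\{i\}$ and $A\setminus B=\{j\}$, let $r$ and $s$ be the neighbours in $S$ of $i$ and $j$ respectively. Then*

$$
\det X[(S,j),(i,S)]=a_{ri}(m_{ri}-1)\,(a_{js}-x)(m_{js}-1)\prod_{e\in E(S)}a_e(m_em'_e-1).
$$

*(iii) If $|A\setminus B|\ge2$, then $\det X[A,B]=0$.*

In [4] the theorem is stated in terms of the deleted sets $I=V\setminus A$ and $J'=V\setminus B$. The three cases are $|I\Delta J'|=0$, $|I\Delta J'|=2$ and $|I\Delta J'|>2$. Formula (i) is written there as

$$
\kappa(S)\Big[x+\sum_{e\in E(S)}\frac{(a_e-x)(m_e-1)(m'_e-1)}{m_em'_e-1}\Big],
$$

with the denominators understood to cancel. Its coefficient of $x$ is the sum of the cofactors of $D[S,S]$. The additional hypothesis $|A|\ge3$ of [4] will not be needed.

The sign of a non-principal minor depends on the order of its rows and columns. The order in (ii) is the one used in the proof in [4], where $i$ has the smallest label and $j$ the largest. For an arbitrary labelling, with rows and columns in increasing order, multiply (ii) by $(-1)^{\#\{v\in S:\,v<i\}+\#\{v\in S:\,v>j\}}$.

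### Earlier proofs

Graham and Pollak [8] showed that the ordinary distance matrix of a tree on $n$ vertices has determinant $(-1)^{n-1}(n-1)2^{n-2}$. Short proofs of that formula appear in [6, 10], and weighted and $q$-versions in [1, 2]. The proofs we know of Theorem 1, or of substantial parts of it, are the following.

- **The original proof [4, §3].** Part (i) is extracted from a five-step inductive computation of $D^{-1}$, which uses Schur complements and Zariski density. Part (ii) is proved by a further induction, using Dodgson condensation and density again. The authors note that (ii) also follows from $D^{-1}$ by Cramer's rule. Part (iii) is a row argument with two cases.
- **The cut-vertex proof [4, §4].** This is a shorter proof of (i) only. It defines $\kappa$ as a determinant, proves three gluing identities for the determinant, the cofactor sum and $\kappa$, and evaluates $\kappa$ by a separate induction. It also uses Schur complements and density. The sequel [5] builds on these identities to treat determinants, minors and inverses for general strongly connected graphs.
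- **The combinatorial proof [3].** Briand, Esquivias-Quintero, Gutiérrez, Lillo and Rosas obtain (i) for $x=0$, and generalizations of that case, from sign-reversing involutions and the Lindström–Gessel–Viennot lemma.
- **Sun's proof [9].** This gives (ii) for symmetric $q$-distances. It evaluates a bordered determinant by an induction with two cases.

### What is new

The formulas are due to Choudhury and Khare. Our contribution is the proofs.

1. Parts (i) and (ii) of Theorem 1 are shown to be the cases $i=j$ and $i\ne j$ of a single identity, (4) below. That identity comes from a matrix that one pass of row operations makes triangular. The proof takes place in $R$ itself and needs no inverse, Schur complement, condensation, gluing identity or density argument.
2. The inverse formula [4, Theorem B] is verified by direct multiplication, without induction (Section 3).

Subtracting a multiple of a neighbour's row is an idea that goes back to [8]. The first line of (3) below is used in [4] to prove (iii), and our proof of (iii) is theirs with the two cases merged. The additional use of a row of ones occurs in the first case of Sun's induction [9, §3].

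The results of [4] on graphs other than trees are neither used nor reproved here.

## 2. Proof of Theorem 1

Let $v$ and $p$ be adjacent. By *$p$'s side* of $v$ we mean the component of $T-v$ that contains $p$. Splitting off the first term of (1) gives

$$
d_{vw}=d_{vp}+m_{vp}\,d_{pw}\qquad\text{for $w$ on $p$'s side of $v$.} \tag{2}
$$

At $w=v$ we have instead

$$d_{vv}-m_{vp}d_{pv}=-m_{vp}a_{vp}(m_{pv}-1)=d_{vp}+k_{vp}.$$

Put $c_{vp}=(a_{vp}-x)(m_{vp}-1)$, which equals $d_{vp}+x(1-m_{vp})$. Then

$$
X_{vw}-m_{vp}X_{pw}=
\begin{cases}
c_{vp} & \text{if $w$ is on $p$'s side of $v$},\\
c_{vp}+k_{vp} & \text{if } w=v.
\end{cases} \tag{3}
$$

To *reduce row $v$ by row $p$* means to subtract $m_{vp}$ times row $p$ from row $v$. We write $\mathbf 1$ for a row of ones.

**Lemma 2.** *Let $S$ be a subtree, and let $i\notin S$ be adjacent to $r\in S$. Then*

$$
\det\begin{pmatrix}\mathbf 1\\ X[S,(i,S)]\end{pmatrix}=-d_{ri}\,\kappa(S).
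$$

*Proof.* Root $S$ at $r$ and list it so that parents precede their children. Work from the last row upwards. For each $v\in S\setminus\{r\}$, with parent $p$, reduce row $v$ by row $p$ and then subtract $c_{vp}\mathbf 1$ from it. All columns before $v$ are on $p$'s side of $v$. So by (3), the new row is zero to the left of the diagonal and has diagonal entry $k_{vp}$.

Finally, row $r$ begins $(d_{ri}+x,\;x)$. After we subtract $(d_{ri}+x)\mathbf 1$, it begins $(0,\,-d_{ri})$. The matrix is now upper triangular, with diagonal entries $1$, $-d_{ri}$, and $k_e$ for $e\in E(S)$. ∎

**Proof of (i) and (ii).** Let $S$ be any subtree. Let $i,j\notin S$ have neighbours $r,s\in S$ respectively, where we allow $i=j$ (and then $r=s$). In $X[(j,S),(i,S)]$, reduce row $j$ by row $s$. By (3), the first row becomes

$$
c_{js}\mathbf 1\quad\text{if } i\ne j,\qquad\qquad c_{js}\mathbf 1+(k_{js},0,\dots,0)\quad\text{if } i=j.
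$$

Linearity in the first row and Lemma 2 give

$$
\det X[(j,S),(i,S)]=-c_{js}\,d_{ri}\,\kappa(S)+
\begin{cases}
0&\text{if } i\neq j,\\
k_{js}\det X[S,S]&\text{if } i=j.
\end{cases} \tag{4}
$$

Suppose $i\ne j$. Moving row $j$ to the bottom multiplies the determinant by $(-1)^{|S|}$. Since $S$ has $|S|-1$ edges, the result is $c_{js}d_{ri}\prod_{e\in E(S)}(-k_e)$. This is (ii).

Suppose $i=j$, and write $e=js$ and $F(S)=\det X[S,S]$. Then (4) reads

$$
F(S\cup\{j\})=k_e\,F(S)-a_e(a_e-x)(m_e-1)(m'_e-1)\,\kappa(S).
$$

The right side of (i) obeys the same recursion: adding $e$ multiplies each old term by $k_e$ and creates the displayed new term. Both sides of (i) equal $x$ for a single vertex, and every subtree is built from a single vertex by adding leaves. This proves (i).

**Proof of (iii).** Root $T$ at a vertex of $A\cap B$, and let $v\in A\setminus B$ have parent $p$. Then $p\in A$, because $A$ is connected and contains the root. Also $B$ lies on $p$'s side of $v$, because $B$ is connected, contains the root and avoids $v$. By (3), reducing row $v$ of $X[A,B]$ by row $p$ turns it into $c_{vp}\mathbf 1$.

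Do this for two vertices of $A\setminus B$, in order of non-increasing depth, so that each operation uses an unaltered parent row. Two rows are now multiples of $\mathbf 1$, so the determinant is $0$. ∎

This completes the proof of Theorem 1.

## 3. The inverse

Assume now that $\det D$, all $a_e$, and all $\Delta_e=m_em'_e-1$ are invertible in $R$. For adjacent vertices $u\sim v$ and for a subtree $W$, put

$$
\lambda_{uv}=\frac{m_{vu}-1}{\Delta_{uv}},\qquad
\alpha(W)=\sum_{e\in E(W)}\frac{a_e(m_e-1)(m'_e-1)}{\Delta_e},\qquad \alpha=\alpha(V).
$$

Theorem 1(i) gives $\det D=\kappa(V)\,\alpha$, so $\alpha$ is invertible. Let $U_{vu}$ denote $u$'s side of $v$. Following [4], define column vectors $\tau_{\rm in},\tau_{\rm out}$ and scalars $\beta_v$ by

$$
\tau_{\rm in}(v)=1-\sum_{u\sim v}m_{uv}\lambda_{uv},\qquad
\tau_{\rm out}(v)=1-\sum_{u\sim v}m_{vu}\lambda_{vu},\qquad
\beta_v=\frac1\alpha\sum_{u\sim v}\frac{\alpha(U_{vu}\cup\{v\})}{a_{uv}} .
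$$

Define matrices $L$ and $C$ by

$$
L_{vv}=\sum_{u\sim v}\frac{m_{uv}}{a_{uv}\Delta_{uv}},\qquad
L_{vu}=-\frac{m_{vu}}{a_{uv}\Delta_{uv}}\quad(u\sim v),\qquad L_{vw}=0\ \text{ otherwise},
$$

$$
C_{vv}=\beta_v,\qquad C_{vw}=\beta_v-\frac1{a_{uv}}\quad(u\sim v,\ w\in U_{vu}).
$$

**Theorem 3** (Choudhury–Khare [4, Theorem B]).

$$
D^{-1}=\alpha^{-1}\tau_{\rm out}\tau_{\rm in}^{\mathsf T}-L+C\operatorname{diag}(\tau_{\rm in}).
$$

This extends the formula of Graham and Lovász [7]. As is usual for additive distances (see [1, 11]), we first show that $\tau_{\rm in}^{\mathsf T}D$ is constant and then multiply out. To handle the extra matrix $C$, we prove the first step for every subtree.

We use two identities that are immediate from the definitions:

$$
\lambda_{vu}+m_{uv}\lambda_{uv}=1,\qquad d_{vu}/\Delta_{uv}=a_{uv}\lambda_{uv}\qquad(u\sim v). \tag{5}
$$

Let $\delta_v$ be the unit row vector at $v$. For a subtree $W$, let $t_W$ be the row vector that vanishes outside $W$ and has

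$$
t_W(v)=1-\sum_{u\in W,\ u\sim v}m_{uv}\lambda_{uv}\qquad(v\in W).
$$

**Lemma 4.** *If $r$ is the vertex of $W$ nearest to $w\in V$, then $(t_WD)_w=d_{rw}+\alpha(W)$.*

*Proof.* Root $W$ at $r$ and write $v'$ for the parent of $v$. Then

$$
t_W=\delta_r+\sum_{v\in W\setminus\{r\}}\lambda_{vv'}\,(\delta_v-m_{vv'}\delta_{v'}).
$$

Indeed, each child $u$ of $v$ contributes $-m_{uv}\lambda_{uv}$ to coordinate $v$ on both sides. What remains is $1$ at the root, and $1-m_{v'v}\lambda_{v'v}=\lambda_{vv'}$ at any other $v\in W$.

Multiply by column $w$ of $D$. The term $\delta_r$ gives $d_{rw}$. For $v\in W\setminus\{r\}$, the vertex $w$ is on the parent's side of $v$. So by (2), the term for $v$ gives $\lambda_{vv'}d_{vv'}$, which is the summand of $\alpha(W)$ for the edge $vv'$. ∎

**Proof of Theorem 3.** Put $t=t_V=\tau_{\rm in}^{\mathsf T}$. Lemma 4 gives $tD=\alpha\mathbf 1$.

Fix a vertex $v$. For a neighbour $u$, abbreviate $U=U_{vu}$, $W=U\cup\{v\}$, $a=a_{uv}$ and $\Delta=\Delta_{uv}$. Let $t|_U$ be $t$ with its entries outside $U$ replaced by $0$. By (5), $t_W=t|_U+\lambda_{vu}\delta_v$. Hence

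$$
y_u:=t|_U+\frac{m_{uv}\delta_v-m_{vu}\delta_u}{\Delta}
=t_W+\frac{\delta_v-m_{vu}\delta_u}{\Delta}.
$$

By the first expression for $y_u$ and the definitions of $L$ and $C$, row $v$ of the claimed inverse is

$$
g=\big(\alpha^{-1}\tau_{\rm out}(v)+\beta_v\big)\,t-\sum_{u\sim v}\frac{y_u}{a_{uv}} .
$$

We compute $y_uD$ from the second expression, using Lemma 4, (2) and (5). If $w\in U$, then

$$
(y_uD)_w=\alpha(W)+\frac{d_{vu}}{\Delta}=\alpha(W)-a\,m_{vu}\lambda_{vu}+a .
$$

If $w\notin U$, then $v$ is the vertex of $W$ nearest to $w$, and $d_{uw}=d_{uv}+m_{uv}d_{vw}$. Therefore

$$
(y_uD)_w=\alpha(W)+d_{vw}+\frac{-\Delta\,d_{vw}-m_{vu}d_{uv}}{\Delta}=\alpha(W)-a\,m_{vu}\lambda_{vu}.
$$

Divide by $a$ and sum over $u\sim v$. The sets $U_{vu}$ partition $V\setminus\{v\}$, so

$$
\sum_{u\sim v}\frac{y_uD}{a_{uv}}=\big(\alpha\beta_v+\tau_{\rm out}(v)-1\big)\mathbf 1+(\mathbf 1-\delta_v).
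$$

Together with $tD=\alpha\mathbf 1$, this gives $gD=\delta_v$. Hence $g$ is row $v$ of $D^{-1}$. ∎
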